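\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathsf M_{11}}
\newcommand{\sg}{\mathsf g}
\newcommand{\opc}{\mathrm c}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{\textsc{Class Numbers, Congruent Numbers and Hecke Operators}}
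\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Duncan and Mertens classified the optimal modules of weight $2$ and index $1$ for the Mathieu group $\sM$, and showed that these modules detect non-congruent numbers. Their argument passes through umbral moonshine, whose proof is computer-assisted. We prove the same theorems by hand, without moonshine. First we build the McKay--Thompson series from Zagier's class number series, Hecke operators and theta series. Then we write the modules down in closed form. Finally we reduce the statement on congruent numbers to Tunnell's criterion by means of one class number identity.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{CDM1} Cheng, Duncan and Mertens introduced optimal modules for finite groups, and classified them, in weight $2$ and index $1$, for the groups of prime order. In \cite{CDM2} they did the same for the sporadic group $\sM$, and found an application to congruent numbers. This note gives a direct proof of the classification for $\sM$ and of its application.

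\subsection{Motivation}

An optimal $\sM$-module is a graded virtual module $W=\bigoplus_DW_D$ whose graded traces are mock Jacobi forms that share a constant term and vanish at all cusps but the infinite one. The dimension of $W_D$ is a fixed multiple of the Hurwitz class number $H(D)$. Once the traces are known, the existence of $W$ amounts to infinitely many congruences between their coefficients.

In op.\ cit.\ these congruences are inherited from umbral moonshine \cite{CDH}. The starting point is the umbral module for $2.\mathsf M_{12}$, whose existence was proved with the aid of a computer in \cite{DGO}. This module is moved from weight $1$ and index $3$ to weight $2$ and index $1$ using the theory of meromorphic Jacobi forms \cite{DMZ}, and is then restricted to two classes of subgroups. The resulting traces are compared with optimal forms that were built in \cite{CDM1} from generalized class numbers. Bases for several spaces of Jacobi forms and mock Jacobi forms are quoted along the way. We know of no other proof.

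Since the theorems on $\sM$ make no mention of moonshine, one may ask whether the congruences can be seen in the class numbers themselves. They can.

\subsection{Methods}

The fractional part of $H(D)$ depends only on the field $\QQ(\sqrt D)$, so $H(p^2D)-H(D)$ is an integer. We will show that the optimal trace for an element of order $p\in\{2,3,5\}$ is
\begin{equation}
24H(D)-\frac{24p}{p^2-1}\bigl(H(p^2D)-H(D)\bigr),
\end{equation}
when the dimension is $24H(D)$. The factor $24p/(p^2-1)$ takes the values $16$, $9$ and $5$, which are the orders of the corresponding Sylow subgroups of $\sM$. So the congruences for these elements are visible at once. The remaining traces can be written in an equally transparent way, and the outcome is the closed formula (\ref{eq:module}) for a module.

We import two substantial theorems, both of which are also needed in \cite{CDM2}. They are Zagier's theorem on the class number series and Tunnell's criterion. Beyond these we use only textbook facts, chiefly the transformation laws of theta series and of $\eta$, the valence formula, the genera of a few curves $X_0(N)$, and the class number formula for orders. No result of \cite{CDM1,CDM2} is assumed.

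Several of the ideas are borrowed. The use of congruences to produce virtual moonshine modules goes back to Thompson and to Atkin, Fong and Smith (see \cite{Smith}). The series with coefficients $H(p^2D)-pH(D)$ is twice the Eisenstein series of Gross \cite{Gross}. Theta series like ours of level $11$ appear in \cite{Gross,Kramer}, and are applied to groups of prime order in \cite{CDM1}. Our uniqueness argument combines the pairing of Bruinier and Funke \cite{BF} with the description of the restriction to $z=0$ due to Arakawa and B\"ocherer \cite{AB}. From \cite{CDM2} we take the theta products (\ref{eq:twisted}), and the plan of comparing a multiplicity with Tunnell's coefficient.

\subsection{Results}

Theorem \ref{thm:class} classifies the optimal $\sM$-modules for both of the choices of characters considered in \cite{CDM2}. It comprises Theorems 4.2.1 and 4.2.5 of that work, in the numbering of the arXiv version. Theorem \ref{thm:cong}, on congruent numbers, is Theorem 4.3.1 there. All three are obtained at full strength. The module for $2.\mathsf M_{12}$, from which they are derived in op.\ cit., is not needed, and we do not reconstruct it.

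\subsection{Overview}

Notation is collected in \S~\ref{sec:not}. We recall class numbers and Jacobi forms in \S\S~\ref{sec:cln}--\ref{sec:jac}, prove a uniqueness statement for optimal forms in \S~\ref{sec:opt}, and construct them in \S~\ref{sec:forms}. The classification is proved in \S~\ref{sec:mod}, and the theorem on congruent numbers in \S~\ref{sec:cong}.

\section{Notation}\label{sec:not}

\begin{list}{}{\itemsep -1pt \labelwidth 14ex \leftmargin 16ex}
\item[$D$] A discriminant, that is, an integer congruent to $0$ or $1$ modulo $4$.
\item[$\delta_N$] The indicator function of the elements of order $N$ in $\sM$. The orders that occur are $1,2,3,4,5,6,8,11$.
\item[$\eta$] The Dedekind eta function.
\item[$\sH$] The class number series $\sum_{n,s\in\ZZ}H(s^2-4n)q^ny^s$.
\item[$q,y,v$] We put $\ex(x)=e^{2\pi ix}$, $q=\ex(\tau)$, $y=\ex(z)$ and $v=\Im(\tau)$, for $\tau\in\HH$ and $z\in\CC$.
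\item[$S,T$] The matrices $\sm0{-1}10$ and $\sm1101$. A general matrix is written $\gamma=\sm abcd$.
\item[$\theta_0,\theta_1$] The series $\theta_r(\tau,z)=\sum_{s\equiv r\bmod 2}q^{s^2/4}y^s$.
\item[$\vartheta$] The series $\vartheta(\tau)=\theta_0(\tau,0)=\sum_{n\in\ZZ}q^{n^2}$.
\item[$\chi_j$] The irreducible characters of $\sM$. See Table \ref{tab:char}.
\item[$\ZZ_{(\ell)}$] The rational numbers with denominator prime to $\ell$.
\end{list}

\section{Preparation}

This section contains all the modular input. The group enters only through the orders of its elements.

\subsection{Class Numbers}\label{sec:cln}

For $D<0$ let $h'(D)$ be the class number of the quadratic order of discriminant $D$, divided by half the number of its units. The Hurwitz class number is $H(D)=\sum_fh'(D/f^2)$, the sum being over the $f>0$ for which $D/f^2$ is a discriminant. Put $H(0)=-\frac1{12}$, and $H(D)=0$ for $D>0$. Since $h'$ is integral except for $h'(-3)=\frac13$ and $h'(-4)=\frac12$, we have, modulo $\ZZ$,
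\begin{equation}\label{eq:frac}
H(D)\equiv
\begin{cases}
-1/12&\text{if $D=0$,}\\
1/3&\text{if $D=-3f^2$ with $f>0$,}\\
1/2&\text{if $D=-4f^2$ with $f>0$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, for every prime $p$,
\begin{equation}\label{eq:int}
H(p^2D)-H(D)\in\ZZ.
\end{equation}
The class number formula for orders \cite[Corollary 7.28]{Cox} gives $h'(9D)=3h'(D)$ when $3\mid D$. Summing over $f$ we find
\begin{equation}\label{eq:nine}
H(9D)=4H(D)\qquad\text{if $3\mid D$ and $9\nmid D$.}
\end{equation}

\subsection{Jacobi Forms}\label{sec:jac}

We use the slash operators of weight $2$ and index $1$ (see \cite[\S~1]{EZ}),
\begin{align*}
(\phi|\gamma)(\tau,z)&=(c\tau+d)^{-2}\ex\left(\tfrac{-cz^2}{c\tau+d}\right)\phi\left(\gamma\tau,\tfrac z{c\tau+d}\right),&&\gamma\in\SL_2(\RR),\\
(\phi|[\lambda,\mu])(\tau,z)&=q^{\lambda^2}y^{2\lambda}\phi(\tau,z+\lambda\tau+\mu),&&[\lambda,\mu]\in\ZZ^2.
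\end{align*}
In weight $\frac12$ the elements $T$ and $S$ act on the pair $(\theta_0,\theta_1)$ through the unitary matrices
\begin{equation}\label{eq:weil}
\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
\frac1{\sqrt{2i}}\begin{pmatrix}1&1\\1&-1\end{pmatrix},
\end{equation}
both of determinant $i$ (see \cite[\S~5]{EZ}). As $\Gamma_0(4)$ is generated by $\pm T$ and $ST^4S^{-1}$, we read off three facts.
\begin{itemize}
\item[(a)] The group $\Gamma_0(4)$ preserves each of the lines $\CC\theta_0$ and $\CC\theta_1$.
\item[(b)] The matrix $\sm1021=ST^{-2}S^{-1}$ exchanges these two lines.
\item[(c)] The group $\Gamma^0(4)=S\Gamma_0(4)S^{-1}$ preserves each of the lines $\CC(\theta_0\pm\theta_1)$.
\end{itemize}

A function $h$ on $\HH$ of weight $k$ is \emph{bounded at} $x\in\QQ\cup\{\infty\}$, or \emph{vanishes at} $x$, if $|c\tau+d|^{-k}|h(\gamma\tau)|$ is bounded, or tends to $0$, as $v\to\infty$. Here $\gamma\in\GL_2^+(\QQ)$ is any matrix with $\gamma\infty=x$. The choice does not matter, since two choices differ by an upper triangular matrix. Thus $h(a\tau+b)$ behaves at $x$ as $h$ does at $ax+b$, for $a,b\in\QQ$ with $a>0$.

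Consider a holomorphic function
\begin{equation}
\phi=\sum_{n,s\in\ZZ}C(D)q^ny^s=h_0\theta_0+h_1\theta_1,\qquad
h_r=\sum_{D\equiv r\bmod 4}C(D)q^{-D/4},
\end{equation}
where $D=s^2-4n$ in the first sum, and $C(D)=0$ for $D>0$. Put $\beta(t)=\frac1{8\pi}\int_1^\infty u^{-3/2}e^{-tu}du$. We call $\phi$ a \emph{form of level $N$ and character $\rho$} if it has a completion
\begin{equation}\label{eq:completion}
\hat\phi=\phi+v^{-1/2}\sum_{D=s^2-4n\ge0}C^*(D)\beta(\pi Dv)q^ny^s=\hat h_0\theta_0+\hat h_1\theta_1
\end{equation}
such that $\hat\phi|\gamma=\rho(\gamma)\hat\phi$ for $\gamma\in\Gamma_0(N)$, and the $\hat h_r$, taken in weight $\frac32$, are bounded at every cusp. These are the holomorphic mock Jacobi forms of weight $2$ and index $1$ of \cite{CDM2}. The character is trivial unless one is named. We call $\phi$ a \emph{Jacobi form} if $\hat\phi=\phi$.

We say that $\phi$ vanishes at $x$ if both $\hat h_r$ do. For $x=\gamma\infty$ with $\gamma\in\SL_2(\ZZ)$, this means that the coefficients of $\theta_0$ and $\theta_1$ in $\hat\phi|\gamma$ tend to $0$ as $v\to\infty$.

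\begin{thm*}[Zagier \cite{Zagier}; see also {\cite[Chapter 2]{HZ}}]
The series $\sH$ is a form of level $1$, with $C^*(D)=\#\{f\in\ZZ:f^2=D\}$.
\end{thm*}

For a prime $p$ let $U_p$ be the Hecke operator that replaces $C(D)$ with $C(p^2D)$, and put $\Delta_p=U_p-1$. The next lemma is standard.

\begin{lem}\label{lem:U}
If $\phi$ is a form of level $N$ then $U_p\phi$ is a form of level $\operatorname{lcm}(N,p)$, with $pC^*(p^2D)$ in place of $C^*(D)$. If $\phi$ vanishes on $\ZZ_{(\ell)}$ for a prime $\ell\ne p$, then so does $U_p\phi$.
\end{lem}

\begin{proof}
We may assume that $p\mid N$. Put $M_b=\sm{1/p}{b/p}0p$. Right multiplication by $\Gamma_0(N)$ permutes the cosets $\Gamma_0(N)M_b$ for $b\bmod p^2$, and $pM_b^{-1}$ is integral. So $\psi=\sum_b\hat\phi|M_b$ is invariant under $\Gamma_0(N)$ and $p\ZZ^2$, and its average over $\ZZ^2/p\ZZ^2$ is invariant under $\Gamma_0(N)$.

Averaging $\psi$ over the $[0,\mu]$ selects the terms of $\hat\phi(\tau/p^2,z/p)$ with $p^2\mid n$ and $p\mid s$. This gives a series of the shape (\ref{eq:completion}), with coefficients $C(p^2D)$ and $pC^*(p^2D)$. Such a series is already invariant under $\ZZ^2$, so it is the full average. Its coefficients of $\theta_0$ and $\theta_1$ are linear combinations of the functions $\hat h_r((\tau+b)/p^2)$ with $b\in\ZZ$. This gives boundedness at the cusps. It also gives the last claim, since $x\mapsto(x+b)/p^2$ preserves $\ZZ_{(\ell)}$.
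\end{proof}

\subsection{Optimality}\label{sec:opt}

A form of level $N$ is \emph{optimal} if it vanishes at every rational number whose denominator is not divisible by $N$. It is \emph{$\opc$-optimal} if in addition $C(0)=-\opc$. A graded virtual $\sM$-module $W=\bigoplus_DW_D$ is \emph{$\opc$-optimal} if, for every $\sg\in\sM$, the McKay--Thompson series
\begin{equation}
\phi^W_\sg=\sum_{n,s\in\ZZ}\tr(\sg|W_{s^2-4n})q^ny^s
\end{equation}
is a $\opc$-optimal form of level $N=o(\sg)$. It is \emph{optimal} if this holds for some $\opc$. We identify virtual modules with their characters.

There are two versions of this definition. In the \emph{untwisted} case the $\phi^W_\sg$ all have trivial character. In the \emph{twisted} case they have the character\footnote{Read literally, the convention in \S~3.2 of the arXiv version of \cite{CDM2} would replace $\rho_8$ with its conjugate. But the forms that are said there to have this character, $\varphi_{8|4}$ among them, satisfy $\phi|\gamma=\rho_8(\gamma)\phi$ (see Proposition \ref{pro:twisted}). So we adopt this reading.}
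\begin{equation}
\rho_N(\gamma)=\ex(-2cd/N^2)\qquad\text{for $N\in\{4,8\}$,}
\end{equation}
and trivial character for the other $N$.

\begin{pro}\label{pro:unique}
Let $(N,\rho)$ be one of the pairs just described. The space of $0$-optimal forms of level $N$ and character $\rho$ has dimension at most $1$ if $(N,\rho)$ is $(11,1)$ or $(8,\rho_8)$, and is zero otherwise.
\end{pro}

\begin{proof}
A $0$-optimal form $\phi$ vanishes at every cusp. We first check that it is a Jacobi form, as in \cite[Proposition 3.5]{BF}. The functions $g_r=v^{3/2}\,\overline{\partial\hat h_r/\partial\bar\tau}$ are holomorphic of weight $\frac12$. They are bounded at the cusps, because the Fourier expansions of the $\hat h_r$ there have no growing terms. By unitarity, $\omega=(g_0\hat h_0+g_1\hat h_1)\,d\tau$ is invariant under $\Gamma_0(N)$, and
\[
d\omega=v^{-3/2}\bigl(|g_0|^2+|g_1|^2\bigr)\,d\bar\tau\wedge d\tau.
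\]
The integrals of $\omega$ over small loops around the cusps tend to $0$. By Stokes' theorem $g_0=g_1=0$, so $\hat\phi=\phi$.

Now $\phi(\tau,0)$ is a cusp form of weight $2$ for $\Gamma_0(M)$, where $M$ is $N$, $8$ or $32$ according as $\rho$ is $1$, $\rho_4$ or $\rho_8$. The curve $X_0(M)$ has genus $0$ for $M\le8$, and genus $1$ for $M\in\{11,32\}$. So it suffices to show that $\phi(\tau,0)=0$ implies $\phi=0$.

Suppose that $\phi(\tau,0)=0$. As $\vartheta$ has no zeros, $f=h_1/\vartheta$ is holomorphic on $\HH$, and
\[
\phi(\tau,z)=f(\tau)\bigl(\theta_0(\tau,0)\theta_1(\tau,z)-\theta_1(\tau,0)\theta_0(\tau,z)\bigr).
\]
The second factor is a determinant, so by (\ref{eq:weil}) it is invariant under $\SL_2(\ZZ)$, in weight $1$ and index $1$, up to powers of $i$. Since $\rho^4=1$, it follows that $f^4$ has weight $4$ for $\Gamma_0(N)$. The coefficient of $\theta_1$ in $\phi|\gamma$ is $\vartheta(\tau)(c\tau+d)^{-1}f(\gamma\tau)$ up to a power of $i$, so $f^4$ is a cusp form. Moreover $f^4=O(q^3)$, because $h_1=O(q^{3/4})$.

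If $f\neq0$, the valence formula says that $f^4$ has $\frac13[\SL_2(\ZZ):\Gamma_0(N)]$ zeros. For $N\le5$ this is at most $2$, which is too few. For $N\in\{6,8\}$ it is $4$, again too few since there are four cusps. For $N=11$ it is $4$, so $f^4$ has divisor $3(\infty)+(0)$. But then $f^4/(\eta(\tau)\eta(11\tau))^4$ is a function with divisor $(\infty)-(0)$ on a curve of genus $1$, which is impossible.
\end{proof}

\subsection{The Optimal Forms}\label{sec:forms}

At prime level, every Jacobi form gives rise to an optimal form.

\begin{lem}\label{lem:prime}
If $\Theta$ is a Jacobi form of prime level $p$ with constant term $\kappa$, then $12\kappa\sH-p\Theta$ is optimal of level $p$.
\end{lem}

\begin{proof}
Only the cusp $0=S\infty$ is in question. As $\Theta|S$ is invariant under $T^p$, its coefficient of $\theta_1$ has exponents in $-\frac14+\frac1p\ZZ$, and so has no constant term. The constant term of its coefficient of $\theta_0$ is that of the weight $2$ modular form $\Theta(\tau,0)$ at the cusp $0$. This equals $-\kappa/p$, by the residue theorem on $X_0(p)$. The corresponding limits for $\hat\sH|S=\hat\sH$ are $0$ and $-\frac1{12}$.
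\end{proof}

For $p=11$ we need two theta series. For $t\in\{0,1\}$ put $B_t(a,b)=a^2+tab+b^2$ and
\[
Q_t(x)=B_t(x_1,x_2)+(3+t)B_t(x_3,x_4)+x_1x_4-x_2x_3.
\]
Completing the square in $x_1,x_2$ leaves $\frac{11}{4-t}B_t(x_3,x_4)$. So $Q_t$ is positive definite, its Gram matrix has determinant $11^2$, and the integer solutions of $Q_t(x)=1$ have $x_3=x_4=0$. Its level is $11$, since the Gram matrix and its inverse are
\[
\begin{pmatrix}A&-S\\S&(3+t)A\end{pmatrix}
\quad\text{and}\quad
\frac1{11}\begin{pmatrix}(3+t)A'&S\\-S&A'\end{pmatrix},
\qquad A=\sm2tt2,\quad A'=\sm2{-t}{-t}2.
\]
Let $(\cdot\,,\cdot)$ be the associated bilinear form and let $u=(1,0,0,0)$, so that $Q_t(u)=1$. By the transformation law for theta series (see \cite[\S~7]{EZ} and \cite{Kramer}),
\[
\Theta_t=\sum_{x\in\ZZ^4}q^{Q_t(x)}y^{(x,u)}
\]
is a Jacobi form of level $11$. Its coefficient of $q$ is $y^{-2}+2+y^2$ for $t=0$, and $y^{-2}+2y^{-1}+2y+y^2$ for $t=1$. Hence
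\begin{equation}
\varphi_{11}:=\tfrac12(\Theta_1-\Theta_0)=(y^{-1}-1+y)q+O(q^2).
\end{equation}
This form is $0$-optimal by Lemma \ref{lem:prime}. It has integer coefficients, because the involution $x\mapsto(x,u)u-x$ preserves $Q_t(x)$ and $(x,u)$, and its fixed points, the multiples of $u$, contribute $\theta_0$ to both $\Theta_t$.

We now define the forms of square-free level:
\begin{equation}\label{eq:phi}
\begin{aligned}
\phi_1&=24\sH,&\qquad \phi_5&=\phi_1-5\Delta_5\sH,\\
\phi_2&=\phi_1-16\Delta_2\sH,& \phi_6&=\phi_1-16\Delta_2\sH-9\Delta_3\sH+6\Delta_2\Delta_3\sH,\\
\phi_3&=\phi_1-9\Delta_3\sH,& \phi_{11}&=\phi_1+11(\Delta_{11}\sH-12\sH-\Theta_0).
\end{aligned}
\end{equation}
For the other two levels we write $\phi_2=h_0\theta_0+h_1\theta_1$ and put
\begin{equation}\label{eq:phi48}
\phi_4=h_0(\tau)\theta_0,\qquad \phi_8=\bigl(h_0(4\tau)+h_1(4\tau)\bigr)\theta_0.
\end{equation}

\begin{pro}\label{pro:forms}
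Each $\phi_N$ is a $2$-optimal form of level $N$.
\end{pro}

\begin{proof}
The constant terms are all $-2$, and the case $N=1$ is Zagier's theorem. By that theorem and Lemma \ref{lem:U}, the operator $U_p$ multiplies the non-holomorphic part of $\hat\sH$ by $p$. So $(U_p-p)\sH$ is a Jacobi form of level $p$, with constant term $\frac{p-1}{12}$. Applying Lemma \ref{lem:prime} to it, we find that $P_p\sH$ is optimal of level $p$, where
\begin{equation}\label{eq:P}
P_p=1-\frac p{p^2-1}\Delta_p.
\end{equation}
This settles the prime levels, since $\phi_p=P_p\phi_1$ for $p\in\{2,3,5\}$, while $\phi_{11}$ is the difference of the optimal forms $12\sH-11\Theta_0$ and $120P_{11}\sH$.

Next, $\phi_6=P_3\phi_2=P_2\phi_3$. By Lemma \ref{lem:U} it has level $6$, and vanishes on $\ZZ_{(2)}$ by the first expression and on $\ZZ_{(3)}$ by the second. So it is optimal.

By (a) and (b) of \S~\ref{sec:jac}, the group $\Gamma_0(4)$ fixes each summand of $\hat\phi_2=\hat h_0\theta_0+\hat h_1\theta_1$, and $\sm1021$ exchanges them. So $\phi_4$ has level $4$, and it vanishes at $\frac12$ because $\hat h_1\to0$ as $v\to\infty$. It vanishes at $0$ because $\phi_2$ does.

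By (c), the group $\Gamma_0(2)\cap\Gamma^0(4)$ fixes each summand of
\[
2\hat\phi_2=(\hat h_0+\hat h_1)(\theta_0+\theta_1)+(\hat h_0-\hat h_1)(\theta_0-\theta_1).
\]
The substitution $(\tau,z)\mapsto(4\tau,2z)$ turns the first summand into a completion of $\phi_8$, and conjugates this group to $\Gamma_0(8)$. If $8$ does not divide the denominator of $x$ then $\phi_2$ vanishes at $4x\in\ZZ_{(2)}$, so $\phi_8$ vanishes at $x$.
\end{proof}

For the twisted case we use
\begin{gather}
\phi_4'=-2\vartheta(\tau)\vartheta(\tau+\tfrac12)^2\theta_0,\qquad
\phi_8'=-2\vartheta(\tau)\vartheta(4\tau+\tfrac12)^2\theta_0,\label{eq:twisted}\\
\varphi_{8|4}=\eta(2\tau)\eta(8\tau)^2\theta_1=(y^{-1}+y)q+O(q^2).\label{eq:cusp8}
\end{gather}

\begin{pro}\label{pro:twisted}
For $N\in\{4,8\}$ the function $\phi'_N$ is a $2$-optimal form of level $N$ and character $\rho_N$. The function $\varphi_{8|4}$ is a $0$-optimal form of level $8$ and character $\rho_8$.
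\end{pro}

\begin{proof}
By (a) we may check the transformation laws at $z=0$. We use Jacobi's identities
\begin{equation}\label{eq:jacobi}
\vartheta(\tau)=\frac{\eta(2\tau)^5}{\eta(\tau)^2\eta(4\tau)^2},\qquad
\vartheta(\tau+\tfrac12)=\frac{\eta(\tau)^2}{\eta(2\tau)},\qquad
\theta_1(\tau,0)=\frac{2\eta(4\tau)^2}{\eta(2\tau)}.
\end{equation}
Up to constants, the restrictions of $\phi_4'$, $\phi_8'$ and $\varphi_{8|4}$ are
\[
\frac{\eta(2\tau)^8}{\eta(4\tau)^4},\qquad
\frac{\eta(2\tau)^{10}}{\eta(\tau)^4\eta(8\tau)^2},\qquad
\eta(4\tau)^2\eta(8\tau)^2.
\]
Each is a product $\prod_{m\mid N}\eta(m\tau)^{2r_m}$ with $\sum r_m=2$, $\sum mr_m\in12\ZZ$ and $\sum r_m/m=24/N^2$. For $\gamma\in\SL_2(\ZZ)$ with $d$ odd one has (see \cite[\S~74]{Rad})
\[
\eta(\gamma\tau)^2=\ex\left(\frac{ac(1-d^2)+d(b-c)+3(d-1)}{12}\right)(c\tau+d)\,\eta(\tau)^2.
\]
Apply this to $\sm a{mb}{c/m}d$ for $\gamma\in\Gamma_0(N)$. The multiplier of the product is $\ex\bigl(2c(a(1-d^2)-d)/N^2\bigr)$, and this is $\rho_N(\gamma)$ because $8\mid1-d^2$.

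The series $\vartheta$ is bounded at all cusps, and by (b) it vanishes on $\Gamma_0(4)\cdot\frac12=\frac12+\ZZ_{(2)}$. Hence $\phi_4'$ vanishes at $x$ when $2x\in\ZZ_{(2)}$, and $\phi_8'$ does when $4x\in\ZZ_{(2)}$, as required. Finally $\varphi_{8|4}$ vanishes at every cusp because $\eta$ does.
\end{proof}

\section{Results}

We now assemble the forms of \S~\ref{sec:forms} into modules. To treat both cases together we agree that, in the twisted case, $\phi_4$ and $\phi_8$ stand for $\phi_4'$ and $\phi_8'$.

\subsection{Modules}\label{sec:mod}

For a series $\varphi$ with coefficients $C(D)$ and a class function $\chi$, write $\varphi\otimes\chi$ for the sequence of class functions $C(D)\chi$. It is a graded virtual module if the $C(D)$ are integers and $\chi$ is a virtual character.

\begin{thm}\label{thm:class}
In both the untwisted and the twisted case, a $\opc$-optimal $\sM$-module exists if and only if $\opc$ is an even integer. In the untwisted case the $0$-optimal modules form a lattice with basis
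\begin{equation}\label{eq:basis11}
\begin{split}
&\varphi_{11}\otimes(\chi_1-\chi_2-\chi_3-\chi_4-\chi_6+\chi_9),\\
&\varphi_{11}\otimes(\chi_1-\chi_2-\chi_3-\chi_4-\chi_7+\chi_9).
\end{split}
\end{equation}
In the twisted case they form a lattice with basis (\ref{eq:basis11}) together with
\begin{equation}\label{eq:basis8}
\varphi_{8|4}\otimes(\chi_3-\chi_4),\qquad
\varphi_{8|4}\otimes(\chi_1-\chi_5-\chi_9+\chi_{10}).
\end{equation}
\end{thm}

\begin{rmk}
In the notation of \cite{CDM2} this says that $\opc^{\rm opt}_{2,1}=2$ in both cases, and it determines the two lattices $\mathcal L^{\rm opt}_{2,1}$.
\end{rmk}

The next proposition is the step for which umbral moonshine is used in op.\ cit.

\begin{pro}\label{pro:module}
In both cases there is a graded virtual $\sM$-module $V$ with $\phi^V_\sg=\phi_{o(\sg)}$ for all $\sg\in\sM$.
\end{pro}

\begin{proof}
By (\ref{eq:phi}) the required sequence of class functions is
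\begin{equation}\label{eq:module}
\begin{split}
V={}&24\sH\otimes\chi_1-\Delta_2\sH\otimes16(\delta_2+\delta_6)-\Delta_3\sH\otimes9(\delta_3+\delta_6)\\
&-\Delta_5\sH\otimes5\delta_5+\Delta_2\Delta_3\sH\otimes6\delta_6+(\Delta_{11}\sH-12\sH-\Theta_0)\otimes11\delta_{11}\\
&+\tfrac18(\phi_4-\phi_1)\otimes8\delta_4+\tfrac14(\phi_8-\phi_1)\otimes4\delta_8.
\end{split}
\end{equation}
We check that every term is a graded virtual module.

The inner products of an irreducible character $\chi$ with the seven class functions after $\chi_1$ are, in order,
\[
\tfrac13\bigl(\chi({\sf 2A})+8\chi({\sf 6A})\bigr),\quad
\tfrac12\bigl(\chi({\sf 3A})+3\chi({\sf 6A})\bigr),\quad
\chi({\sf 5A}),\quad\chi({\sf 6A}),\quad
2\Re\chi({\sf 11A}),\quad\chi({\sf 4A}),\quad\Re\chi({\sf 8A}).
\]
These are integers by Table \ref{tab:char}, so all the class functions are virtual characters.

The first six series have integer coefficients by (\ref{eq:frac}) and (\ref{eq:int}). For the last two, (\ref{eq:frac}) gives
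\[
h_0\theta_0+h_1\theta_1=\phi_2\equiv\phi_1\equiv-2\vartheta\theta_0\pmod 8,
\]
so $h_0\equiv-2\vartheta$ and $h_1\equiv0\pmod8$. Also $\vartheta\equiv1\pmod2$. In the untwisted case (\ref{eq:phi48}) therefore yields $\phi_4\equiv\phi_1\pmod8$ and $\phi_8\equiv-2\theta_0\equiv\phi_1\pmod4$. In the twisted case the squares in (\ref{eq:twisted}) are $1$ modulo $4$, so both forms are congruent to $-2\vartheta\theta_0\equiv\phi_1\pmod8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Propositions \ref{pro:forms} and \ref{pro:twisted}, the module $\frac\opc2V$ is $\opc$-optimal for every even $\opc$. Conversely, let $W$ be $\opc$-optimal. Then $\phi^W_\sg-\frac\opc2\phi_{o(\sg)}$ is $0$-optimal, so Proposition \ref{pro:unique} gives
\begin{equation}\label{eq:general}
W=\tfrac\opc2V+\varphi_{8|4}\otimes\xi_8+\varphi_{11}\otimes\xi_{11},
\end{equation}
where $\xi_N$ is a class function supported on the elements of order $N$, and $\xi_8=0$ in the untwisted case. Since $H(-3)=\frac13$ and $H(-27)=\frac43$, an element of order $3$ has trace $\frac\opc2(8-9)$ on $W_{-3}$. Virtual characters are integral on this class, so $\opc$ is an even integer.

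Now let $\opc=0$. Then $W_{-4}=-\xi_{11}$ and $W_{-3}=\xi_8+\xi_{11}$, and both cusp forms have integer coefficients. So (\ref{eq:general}) defines a $0$-optimal module exactly when $\xi_8$ and $\xi_{11}$ are virtual characters.

There are two classes of order $11$. By Table \ref{tab:char} the two virtual characters in (\ref{eq:basis11}) vanish on all other classes, so $\xi_{11}$ is a complex combination of them. The coefficients are minus the multiplicities of $\chi_6$ and $\chi_7$ in $\xi_{11}$. Hence $\xi_{11}$ is a virtual character exactly when they are integers. The same argument applies to $\xi_8$ and (\ref{eq:basis8}), where the coefficients are the multiplicities of $\chi_3$ and $\chi_1$.
\end{proof}

\begin{rmk}
The modules tabulated in \cite{CDM2} are given by (\ref{eq:general}) with $\opc=2$ and $\xi_{11}=-11\delta_{11}$, and with $\xi_8=-4\delta_8$ in the twisted case. The arXiv version of that work draws the parity of $\opc$ from the elements of order $5$. The traces it tabulates for those elements are all even, which is why we have used order $3$.
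\end{rmk}

\subsection{Congruent Numbers}\label{sec:cong}

A positive integer is \emph{congruent} if it is the area of a right triangle whose sides are rational. The only irreducible character of $\sM$ of degree $55$ is $\chi_{10}$.

\begin{thm}\label{thm:cong}
Let $D<0$ be square-free with $D\equiv21\pmod{24}$. If $\chi_{10}$ has non-zero multiplicity in $W_D$ for some twisted optimal $\sM$-module $W$, then $|D|$ is not a congruent number.
\end{thm}

The arithmetic input is the following.

\begin{thm*}[Tunnell \cite{Tunnell}]
Define $a(n)$ by $\sum_na(n)q^n=\eta(8\tau)\eta(16\tau)\sum_{m\in\ZZ}q^{2m^2}$. If $n$ is odd and square-free and $a(n)\ne0$, then $n$ is not a congruent number.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
Write $W$ as in (\ref{eq:general}), and let $C_N$ be the coefficient of $\phi_N$ at $D$. Since $D$ is odd, $C_4=C_8=0$, and Table \ref{tab:char} gives
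\[
\langle V_D,\chi_{10}\rangle=\frac{C_1+8C_3}{144}-\frac{C_2+8C_6}{48}.
\]
We have $\phi_3=P_3\phi_1$ and $\phi_6=P_3\phi_2$, and $1+8P_3=3(4-U_3)$ by (\ref{eq:P}). So both numerators are linear combinations of $4H(D)-H(9D)$ and $4H(4D)-H(36D)$. These vanish by (\ref{eq:nine}). As $\chi_{10}$ is zero on the elements of order $11$, only the middle term of (\ref{eq:general}) contributes to the multiplicity.

The exponents in $\eta(8\tau)\eta(16\tau)$ are $1$ modulo $8$, so the $a(n)$ with $n\equiv3\pmod8$ come from the odd $m$. By (\ref{eq:jacobi}),
\[
\sum_{n\equiv3\bmod8}a(n)q^n=\eta(8\tau)\eta(16\tau)\theta_1(8\tau,0)=2\eta(8\tau)\eta(32\tau)^2.
\]
Comparing with (\ref{eq:cusp8}), we see that the coefficient of $\varphi_{8|4}$ at $D$ is $\frac12a(|D|)$. Therefore
\begin{equation}\label{eq:mult}
\langle W_D,\chi_{10}\rangle=\tfrac12\langle\xi_8,\chi_{10}\rangle\,a(|D|).
\end{equation}
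If this is non-zero then $a(|D|)\ne0$, and Tunnell's theorem applies.
\end{proof}

\begin{rmk}
Taking $\xi_8=4\delta_8$ in (\ref{eq:mult}) makes the multiplicity equal to $\frac12a(|D|)$. So Theorem \ref{thm:cong} in turn implies Tunnell's criterion for $n\equiv3\pmod{24}$, and any proof of it must either quote that criterion or reprove this case of it.
\end{rmk}

\appendix

\section{Characters}

Table \ref{tab:char} is taken from \cite{Atlas}. Its second row lists the orders of the centralizers, and we put $\alpha=\sqrt{-2}$ and $\zeta=\frac12(-1+\sqrt{-11})$.

\begin{table}[ht]
\centering\small
\caption{The irreducible characters of $\sM$}\label{tab:char}
\begin{tabular}{c|rrrrrrrrrr}
\toprule
&\sf 1A&\sf 2A&\sf 3A&\sf 4A&\sf 5A&\sf 6A&\sf 8A&\sf 8B&\sf 11A&\sf 11B\\
&$7920$&$48$&$18$&$8$&$5$&$6$&$8$&$8$&$11$&$11$\\
\midrule
$\chi_1$&$1$&$1$&$1$&$1$&$1$&$1$&$1$&$1$&$1$&$1$\\
$\chi_2$&$10$&$2$&$1$&$2$&$0$&$-1$&$0$&$0$&$-1$&$-1$\\
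$\chi_3$&$10$&$-2$&$1$&$0$&$0$&$1$&$\alpha$&$-\alpha$&$-1$&$-1$\\
$\chi_4$&$10$&$-2$&$1$&$0$&$0$&$1$&$-\alpha$&$\alpha$&$-1$&$-1$\\
$\chi_5$&$11$&$3$&$2$&$-1$&$1$&$0$&$-1$&$-1$&$0$&$0$\\
$\chi_6$&$16$&$0$&$-2$&$0$&$1$&$0$&$0$&$0$&$\zeta$&$\bar\zeta$\\
$\chi_7$&$16$&$0$&$-2$&$0$&$1$&$0$&$0$&$0$&$\bar\zeta$&$\zeta$\\
$\chi_8$&$44$&$4$&$-1$&$0$&$-1$&$1$&$0$&$0$&$0$&$0$\\
$\chi_9$&$45$&$-3$&$0$&$1$&$0$&$0$&$-1$&$-1$&$1$&$1$\\
$\chi_{10}$&$55$&$-1$&$1$&$-1$&$0$&$-1$&$1$&$1$&$0$&$0$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
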